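# Horizontal and vertical moves in symmetric products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapranov and Schechtman proved that the two Fox–Neuwirth–Fuchs decompositions of $\operatorname{Sym}^n(\mathbb C)$ have the contingency decomposition as their meet and the stratification by multiplicities as their join. We prove this directly from the definitions. The join is found by bringing every divisor to a normal form in three moves, and the meet by a pigeonhole argument. We also obtain their criterion for constructibility of sheaves, and give a proof that the stochastihedron is a regular cellular ball which uses neither permutohedra nor shellings.

## 1. Introduction

A point of $\operatorname{Sym}^n(\mathbb C)$ is a finite configuration in the plane, with multiplicities adding up to $n$. Remembering only the multiplicities gives the complex stratification $\mathcal S_{\mathbb C}$. Reading them along horizontal lines gives a finer decomposition $\mathcal S^{\rm FNF}$, which originates in the work of Fox–Neuwirth [4] and Fuchs [5] on braid groups and was extended to multiple points in [6]. Vertical lines give $i\mathcal S^{\rm FNF}$, and the full grid gives the contingency decomposition $\mathcal S^{\rm cont}$. The main theorem of Kapranov and Schechtman [7, Theorem 5.4] is

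$$\mathcal S^{\rm FNF}\wedge i\mathcal S^{\rm FNF}=\mathcal S^{\rm cont},\qquad \mathcal S^{\rm FNF}\vee i\mathcal S^{\rm FNF}=\mathcal S_{\mathbb C}.$$

Their proof takes place in the poset of contingency cells. It uses the dimensions and closures of these cells, the description of "anodyne" contractions, three equivalence relations on the poset, and the connectedness of the complex strata and of the Fox–Neuwirth–Fuchs cells. The combinatorial framework was later carried over to Coxeter groups [8] and to $0$-cycles with coefficients [9]. It also appears in recent work on foliated Verdier duality [2].

In this note we work with the points of the divisor, and the proof (Theorem 3.1) needs none of these ingredients. Once the points have distinct abscissae, their ordinates can be chosen freely without leaving a cell of $i\mathcal S^{\rm FNF}$. Once they have distinct ordinates, their abscissae can be chosen freely without leaving a cell of $\mathcal S^{\rm FNF}$. This gives the second equality, with no topology at all. Separating points in one coordinate before moving them in another is a familiar device of motion planning, cf. [3]. For the first equality we keep the observation of [7] that the two cells determine the size of the contingency matrix, and finish by counting. A local form of the moves gives the criterion for sheaves (Corollary 3.3).

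The other theorem of [7], Theorem 3.2 there, says that the stochastihedron is a regular cellular ball. It was proved by means of a quotient of the product of two permutohedra, and it also follows from Petersen's shelling of the two-sided Coxeter complex [11]. In Section 4, which is independent of Section 3, we exhibit the required spheres directly. The use of symmetric functions there is taken from [7, Lemma 3.6], and the viewpoint is suggested by [7, Remark 4.2(b)]. Etingof's enumerative appendix to [7] is not considered here.

## 2. Divisors and their stratifications

**Divisors.** We identify $\mathbb C$ with $\mathbb R^2$ and write $[s,t]$ for the divisor of the point $(s,t)$. Let $\lambda=(\lambda_1\ge\dots\ge\lambda_k)$ be a partition of $n$. For $x,y\in\mathbb R^k$ such that the $k$ points $(x_a,y_a)$ are distinct, put

$$D_\lambda(x,y)=\sum_{a=1}^k\lambda_a\,[x_a,y_a].$$

These divisors form the *complex stratum* $X_\lambda$ of $\mathcal S_{\mathbb C}$.

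The space $\operatorname{Sym}^n(\mathbb C)$ carries the quotient topology from $\mathbb C^n$. So if we fix disjoint open subsets of the plane and distribute the total multiplicity $n$ among them, the divisors with this distribution form an open set.

**Three ways to read a divisor.** A *contingency matrix* of weight $n$ is a matrix of nonnegative integers with sum $n$ and with no zero row or column.

**Definition 2.1.** Let $\mathbf z\in\operatorname{Sym}^n(\mathbb C)$. Let $u_1<\dots<u_p$ be the distinct abscissae and $v_1<\dots<v_q$ the distinct ordinates of its points.

(a) The contingency matrix $\mu(\mathbf z)=(m_{ij})$ is defined by $\mathbf z=\sum m_{ij}[u_i,v_j]$. The fibers $X_M=\mu^{-1}(M)$ are the cells of $\mathcal S^{\rm cont}$.

(b) The *horizontal reading* of $\mathbf z$ is the sequence of $q$ lists whose $j$th member gives, from left to right, the positive multiplicities on the line of ordinate $v_j$. The divisors with a given horizontal reading form a cell of $\mathcal S^{\rm FNF}$.

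(c) Exchanging the coordinates gives the *vertical reading*, a sequence of $p$ lists, and the cells of $i\mathcal S^{\rm FNF}$.

The matrix determines both readings, and each reading determines $\lambda$. Hence $\mathcal S^{\rm cont}$ refines $\mathcal S^{\rm FNF}$ and $i\mathcal S^{\rm FNF}$, and these two refine $\mathcal S_{\mathbb C}$.

**Moves.** A *horizontal move* replaces $D_\lambda(x,y)$ by $D_\lambda(x',y)$ while keeping the left-to-right order of the points on each horizontal line. It does not change the horizontal reading. Note that *if the $y_a$ are pairwise distinct, then every $x'$ is allowed*. *Vertical moves* are defined symmetrically and do not change the vertical reading.

## 3. From moves to complex strata

**The meet and the join.** We prove the extremal properties among all partitions of $\operatorname{Sym}^n(\mathbb C)$. They therefore hold for any more restrictive notion of stratification.

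**Theorem 3.1.**

(a) *$\mathcal S^{\rm cont}$ is the coarsest partition into connected sets that refines both $\mathcal S^{\rm FNF}$ and $i\mathcal S^{\rm FNF}$.*

(b) *$\mathcal S_{\mathbb C}$ is the finest partition that is refined by both $\mathcal S^{\rm FNF}$ and $i\mathcal S^{\rm FNF}$.*

*Proof.* We begin with (b). If a partition is refined by both decompositions, then no move leaves any of its parts. So it suffices to join all divisors of $X_\lambda$ by moves to a single one.

Take $D_\lambda(x,y)$ and put $e=(1,2,\dots,k)$. Perturb $x$ to a vector $x'$ with pairwise distinct coordinates, keeping all strict inequalities $x_a<x_b$. Then

$$D_\lambda(x,y)\ \xrightarrow{\ \rm hor\ }\ D_\lambda(x',y)\ \xrightarrow{\ \rm ver\ }\ D_\lambda(x',e)\ \xrightarrow{\ \rm hor\ }\ D_\lambda(e,e).$$

The first arrow is a move because points on one horizontal line have different abscissae, whose order is kept. The second is a move because the coordinates of $x'$ are distinct, and the third because those of $e$ are distinct. The last divisor depends only on $\lambda$. This proves (b).

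For (a), it suffices to show that the contingency cells are the connected components of the sets $A\cap B$, where $A\in\mathcal S^{\rm FNF}$ and $B\in i\mathcal S^{\rm FNF}$. Each $X_M$ is connected, being a continuous image of the convex set $\{u_1<\dots<u_p\}\times\{v_1<\dots<v_q\}$. Each $A\cap B$ is a union of such cells. It remains to see that $\mu$ is locally constant on $A\cap B$.

Let $\mathbf z=\sum m_{ij}[u_i,v_j]\in A\cap B$. Surround the $u_i$ by disjoint open intervals $I_i$, and the $v_j$ by disjoint open intervals $J_j$. Any $\mathbf z'$ near $\mathbf z$ has total multiplicity $m_{ij}$ in $I_i\times J_j$. It therefore has an abscissa in every $I_i$ and an ordinate in every $J_j$. If $\mathbf z'\in A\cap B$, its readings show that it has only $p$ abscissae and $q$ ordinates. So it has exactly one in each interval, and $\mu(\mathbf z')=\mu(\mathbf z)$. $\square$

**Example 3.2.** The divisors $[0,0]+[1,1]$ and $[0,1]+[1,0]$ have the same two readings but different matrices. Thus connectedness cannot be omitted in (a).

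**Constructible sheaves.** A sheaf of vector spaces is *constructible* for a partition if its restriction to each part is locally constant. A complex is constructible if its cohomology sheaves are.

We use proper base change [10, Proposition 2.5.2]: for a continuous map $r$ of compact Hausdorff spaces and a sheaf $\mathcal G$ on its source, $(r_*\mathcal G)_y=\Gamma(r^{-1}(y),\mathcal G|_{r^{-1}(y)})$.

**Corollary 3.3.** *A sheaf or complex on $\operatorname{Sym}^n(\mathbb C)$ is constructible for $\mathcal S_{\mathbb C}$ if and only if it is constructible for both $\mathcal S^{\rm FNF}$ and $i\mathcal S^{\rm FNF}$.*

*Proof.* It suffices to treat a sheaf $\mathcal F$, and "only if" follows from refinement. For the converse, fix $\mathbf z=D_\lambda(x^0,y^0)$. Choose $\varepsilon>0$ such that unequal coordinates of $x^0$, and likewise of $y^0$, differ by more than $2\varepsilon$. Let $P,Q\subset\mathbb R^k$ be the closed cubes of half-side $\varepsilon$ centered at $x^0,y^0$.

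The $k$ squares of half-side $\varepsilon$ around the points of $\mathbf z$ are disjoint, so $D_\lambda$ embeds the compact set $P\times Q$ in $X_\lambda$. The image is a neighborhood of $\mathbf z$ in $X_\lambda$. Indeed, a nearby divisor has multiplicity $\lambda_a$ in the $a$th square, and if it has only $k$ distinct points, it has exactly one in each square.

Let $y\in Q$. If $y_a=y_b$ with $a\ne b$, then $y^0_a=y^0_b$. Hence $x^0_a\neq x^0_b$, and $x_a-x_b$ has constant nonzero sign on $P$. So any two points of $P\times\{y\}$ differ by a horizontal move. Symmetrically, any two points of $\{x\}\times Q$ differ by a vertical move. The pullback $\mathcal G$ of $\mathcal F$ to $P\times Q$ is therefore locally constant, and so constant, on each of these cubes.

Let $r\colon P\times Q\to Q$ be the projection. By proper base change, $r^{-1}r_*\mathcal G\to\mathcal G$ is an isomorphism on stalks. Restricting it to $\{x^0\}\times Q$ shows that $r_*\mathcal G$ is constant. Hence $\mathcal G$ is constant. $\square$

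## 4. The stochastihedron

**The poset of contingency matrices.** Let $\operatorname{CM}_n$ be the set of contingency matrices of weight $n$. Write $N\le M$ if $M$ arises from $N$ by repeatedly adding two adjacent rows or two adjacent columns. For $M=(m_{ij})$ of size $p\times q$, this means that the rows of $N$ can be cut into $p$ consecutive groups, and the columns into $q$, so that the block sums are the $m_{ij}$. The cutting is unique, because all row and column sums of $N$ are positive.

The *stochastihedron* $\mathcal S{\rm t}_n$ is the order complex of $\operatorname{CM}_n$. Let $F(M)$ and $F'(M)$ be the order complexes of $\{N\le M\}$ and $\{N<M\}$.

We use one standard fact [1, Section 4.7]. Suppose that the interiors of finitely many embedded closed balls partition a Hausdorff space, and that the boundary of each ball is a union of other balls of the family. Then the space is homeomorphic to the order complex of the poset of these balls under inclusion. Such a family is called a *regular cell decomposition*.

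**Theorem 4.1.** *Let $M\in\operatorname{CM}_n$ have size $p\times q$, and put $d=2n-p-q$. Then $F(M)$ is a closed $d$-ball with boundary $F'(M)\cong S^{d-1}$. These balls form a regular cell decomposition of $\mathcal S{\rm t}_n$ with poset of cells $\operatorname{CM}_n$.*

*Proof.* The complex $F(M)$ is the cone over $F'(M)$. The set $F(M)\setminus F'(M)$ is the union of the open simplices with largest vertex $M$, so these sets partition $\mathcal S{\rm t}_n$. Also, $F'(M)$ is the union of the $F(N)$ with $N<M$. Hence we need only prove $F'(M)\cong S^{d-1}$, where $S^{-1}=\varnothing$.

*The sphere.* Let $V$ be the space of arrays $w=(w_{ij})\in\prod_{i,j}\operatorname{Sym}^{m_{ij}}(\mathbb C)$ satisfying the following conditions, with points counted with multiplicity:

- for each $i$, the abscissae of all points of $w_{i1},\dots,w_{iq}$ add up to $0$;
- for each $j$, the ordinates of all points of $w_{1j},\dots,w_{pj}$ add up to $0$.

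The elementary symmetric functions of the $w_{ij}$ identify the product with $\mathbb C^n$. The conditions become $p+q$ nonzero real linear equations in disjoint sets of real coordinates. So $V$ is a real vector space of dimension $d$. Let $\Sigma$ be its unit sphere.

Dilating all points by $t>0$ multiplies each $l$th elementary symmetric function by $t^l$. Along each dilation orbit in $V\setminus\{0\}$, the norm therefore increases from $0$ to $\infty$ with positive derivative. This gives a continuous retraction $\rho\colon V\setminus\{0\}\to\Sigma$ whose fibers are the orbits.

*Its cells.* Each $w\in V$ determines a matrix $\nu(w)\le M$ as follows. The rows of the $i$th group correspond, in increasing order, to the distinct abscissae in $w_{i1},\dots,w_{iq}$. The columns of the $j$th group correspond likewise to the distinct ordinates in $w_{1j},\dots,w_{pj}$. The block $(i,j)$ records the multiplicities of $w_{ij}$. The matrix $\nu(w)$ is invariant under dilation, and it equals $M$ only for $w=0$.

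Conversely, fix $N<M$. Call a *gap* a pair of adjacent rows, or adjacent columns, of $N$ lying in one group, and let $s\ge1$ be the number of gaps. Given $g\in\mathbb R_{\ge0}^s$, assign abscissae to the rows and ordinates to the columns, with successive differences $g$ inside the groups. The entries of the block $(i,j)$, placed at these positions, form a divisor $w_{ij}$. The zero-sum conditions fix the one remaining translation in each group. We obtain a continuous map $\varphi_N\colon\mathbb R^s_{\ge0}\to V$ which turns scaling into dilation. It has three properties.

1. It is injective. Indeed, let $\alpha_1,\alpha_2,\dots$ be the row sums in the $i$th group. The abscissa of the $l$th of these rows is the $(\alpha_1+\dots+\alpha_l)$th smallest abscissa in $w_{i1},\dots,w_{iq}$, counted with multiplicity. The ordinates are recovered in the same way.
2. It maps $\mathbb R^s_{>0}$ onto $\nu^{-1}(N)$, by uniqueness of the cutting.
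3. Setting some of the gaps to zero gives $\varphi_{N'}$, where $N'$ is obtained from $N$ by adding across these gaps. By uniqueness of the cutting again, these $N'$ are exactly the matrices with $N\le N'\le M$.

By (1) and homogeneity, $\rho\circ\varphi_N$ embeds the simplex $\{g\ge0:\sum g_l=1\}$ in $\Sigma$. By (2), its interior maps onto $\Sigma\cap\nu^{-1}(N)$, and these sets partition $\Sigma$. By (3), its proper faces map onto the corresponding simplices for $N<N'<M$.

Thus $\Sigma$ has a regular cell decomposition whose poset is opposite to $\{N<M\}$. Opposite posets have the same order complex, so $F'(M)\cong\Sigma\cong S^{d-1}$. $\square$
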